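\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\sD}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{The Hodge and contact-order filtrations for all\\ complex reflection groups and all representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terao proved that K.~Saito's Hodge filtration on the invariant vector fields of a Coxeter group is the filtration by order of contact with the mirrors. This was later extended to well-generated complex reflection groups. We treat every irreducible complex reflection group, every irreducible coefficient representation $\tau$, and non-constant multiplicities. Either the contact-order filtration has a Hodge decomposition with a standard basis, or no nonzero section can be integrated indefinitely along the primitive derivation. In the second case we obtain a decomposition of Rodrigues type instead. The first case occurs, for a suitable primitive derivation, exactly when the discriminant of $\tau$ has multiplicity $\dim\tau$ at the origin. The same condition characterizes when the contact-order filtration is the Hodge filtration in the sense of M.~Saito's Hodge modules.
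\end{abstract}

\section{Introduction}

Let $W\subset GL(V)$ be a finite complex reflection group, $\ell=\dim V$, and let $\A$ be its set of reflecting hyperplanes. For $H=\ker\alpha_H\in\A$, let $e_H$ be the order of the cyclic group $W_H$ fixing $H$ pointwise. Put $S=\C[V]$ and $R=S^W=\C[P_1,\dots,P_\ell]$, with $P_i$ homogeneous of degree $d_i$. We do not assume that the $d_i$ are ordered. Write $\sD(\A,\mu)$ for the module of vector fields with contact order at least $\mu(H)$ along each $H$.

\subsection{Known results}

For an irreducible Coxeter group, K.~Saito \cite{KS} used the primitive derivation $D$ to define the Hodge decomposition $\Der_R=\bigoplus_{p\ge0}\mathcal G_p$. Here $\mathcal G_0$ is the centralizer of $D$ and $\mathcal G_p=\nabla_D^{-p}\mathcal G_0$. Terao's main theorem \cite{T} states that
\begin{equation}\label{terao}
\bigoplus_{q\ge p}\mathcal G_q=\sD(\A,2p-1)^W\qquad(p\ge1),
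\end{equation}
and gives a standard basis of each $\mathcal G_p$; see also Yoshinaga \cite{Y}. The strongest extensions known to me are the following.

\begin{itemize}
\item Abe and Terao \cite{AT} extended \eqref{terao} to all $p\in\Z$. Abe, Terao and Wakamiko \cite{ATW} treated non-constant invariant multiplicities for Coxeter groups, case by case.
\item Hoge, Mano, R\"ohrle and Stump \cite{HMRS} and Abe, R\"ohrle, Stump and Yoshinaga \cite{ARSY} extended the theory to \emph{well-generated} irreducible groups (those generated by $\ell$ reflections). They treat the multiplicities $pe_H+1$ with $p\in\Z$ constant, using the flat structures of Kato, Mano and Sekiguchi \cite{KMS}. The introduction of \cite{ARSY} asks for a general conceptual approach to non-constant invariant multiplicities.
\item Abe, Enomoto, Feigin and Yoshinaga \cite{AEFY} proved for every $W$ that $\sD(\A,ek)$ and $\sD(\A,ek+1)$ are free for invariant $k\ge0$. They use the quasi-invariants of Berest and Chalykh \cite{BC}, and also study the maps that $D$ induces between spaces of quasi-invariants.
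\end{itemize}

The related existence problem for natural Saito structures on $V/W$ is studied in \cite{KoMS}.

\subsection{Notation}

Let $S^\circ=S[\alpha_H^{-1}:H\in\A]$. The symbol $\doteq$ denotes equality up to a nonzero constant. Let $\tau$ be a representation of $W$ of dimension $n$. For $0\le j<e_H$, let $\tau_{H,j}$ be the subspace on which $W_H$ acts by $\det^j$, and put $n_{H,j}=\dim\tau_{H,j}$.

We view $\varphi\in S^\circ\otimes\tau$ as a rational map $V\to\tau$, graded by its degree of homogeneity. Its component in $\tau_{H,j}$ is $\varphi_{H,j}$. Invariance means $\varphi(wx)=w\varphi(x)$. Expanding in powers of $\alpha_H$ shows that
\begin{equation}\label{cong}
\ord_H\varphi_{H,j}\equiv j\pmod{e_H}\quad\text{if $\varphi$ is $W_H$-invariant and $\varphi_{H,j}\ne0$.}
\end{equation}

A \emph{multiplicity} is a $W$-invariant family of integers $k=(k_{H,j})_{1\le j<e_H}$. We always put $k_{H,0}=0$, and identify an integer with a constant multiplicity. The \emph{contact-order filtration} consists of the modules
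\[
L_k=L_k(\tau)=\{\varphi\in(S^\circ\otimes\tau)^W:\ \ord_H\varphi_{H,j}\ge j+e_Hk_{H,j}\text{ for all }H,j\},\qquad L=\bigcup_kL_k .
\]
In particular $L_0=(S\otimes\tau)^W$. For $\tau=V$ only $k_H=k_{H,1}$ matters, and
\[
L_k(V)=\sD(\A,ek+1)^W,\qquad L_{-1}(V)=\Der_R
\]
(see Lemma \ref{bases}). Each $\theta\in\Der_R$ extends uniquely to $S^\circ$. Its componentwise action on $S^\circ\otimes\tau$ is $\nabla_\theta$. We put $\nabla_i=\nabla_{\partial/\partial P_i}$; these operators commute. Define
\[
\Delta_\tau=\prod_H\alpha_H^{e_H(n-n_{H,0})}\in R,\qquad
c(k)=\frac1n\sum_{H,j}e_Hk_{H,j}n_{H,j},\qquad c=c(1)=\frac{\deg\Delta_\tau}{n}.
\]
If $\tau$ is nontrivial, then $c>0$.

Call $P=P_\ell$ \emph{admissible} if $\Delta_\tau$ is, up to a constant, monic as a polynomial in $P$. In that case put
\[
D=\partial/\partial P,\qquad T=\C[P_1,\dots,P_{\ell-1}],\qquad d=\deg P,\qquad \delta=\deg_P\Delta_\tau=nc/d .
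\]
Every irreducible $W$ has basic invariants for which $P$ is admissible for all $\tau$ (Corollary \ref{C}). For well-generated $W$ one can take $D$ to be the usual primitive derivation.

\subsection{Results}

\begin{main}\label{A}
Let $\tau$ be nontrivial and irreducible, let $P$ be admissible, and let $k$ be any multiplicity. Then $\delta\ge n$, the operator $\nabla_D$ is injective on $L$, and
\begin{equation}\label{preimage}
L_{k+p}=\{\varphi\in L:\nabla_D^p\varphi\in L_k\}\qquad(p\ge0).
\end{equation}

\noindent{\rm(I)} Suppose $\delta=n$. Let $G_k$ be the $T$-span of the homogeneous elements of $L_k$ of degree less than $c(k)+d$.
\begin{enumerate}
\item[\rm(i)] The map $\nabla_D:L_{k+1}\to L_k$ is bijective, $\nabla_DG_{k+1}=G_k$, and
\[
L_k=R\otimes_TG_k=\bigoplus_{p\ge0}G_{k+p}=\bigoplus_{p\ge0}\nabla_D^{-p}G_k .
\]
\item[\rm(ii)] The degrees $b_1,\dots,b_n$ of a homogeneous $R$-basis of $L_0$ satisfy $0<b_a<d$. The module $L_k$ is $R$-free with basis degrees $b_a+d\lceil(c(k)-b_a)/d\rceil$.
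\item[\rm(iii)] There are a homogeneous $T$-basis $\varphi^{(0)}$ of $G_k$, written as a row, and matrices $B_1,\dots,B_\ell$ over $T$, with $B_\ell=I$, with the following property. For all $p\in\Z$, the bases $\varphi^{(p)}=\nabla_D^{-p}\varphi^{(0)}$ of $G_{k+p}$ satisfy
\[
\nabla_i\varphi^{(p)}=\varphi^{(p-1)}B_i,\qquad
\varphi^{(p)}=\varphi^{(p-1)}\Big(\sum_id_iP_iB_i\Big)(\Lambda+pdI)^{-1},
\]
where $\Lambda$ is the diagonal matrix of degrees of $\varphi^{(0)}$.
\end{enumerate}

\noindent{\rm(II)} Suppose $\delta>n$. Then $\bigcap_{p\ge0}\nabla_D^pL=0$. Suppose further that $k\ge-1$, or that some scalar matrix in $W$ acts nontrivially on $\tau$. Then there are graded free $T$-submodules $C_{k+p}\subset L_{k+p}$ of rank $\delta-n$ such that
\[
L_k=C_k\oplus\nabla_DL_{k+1}=\bigoplus_{p\ge0}\nabla_D^{\,p}\,C_{k+p}.
\]
\end{main}

Terao's theorem is case (I) for a Coxeter group, $\tau=V$ and constant $k\ge0$, with $\mathcal G_p=G_{p-1}$.

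There is a second filtration with a claim to the name ``Hodge''. Let $\pi:V\to V/W$ be the quotient map. The $\mathcal D$-module $(\pi_+\mathcal O_V\otimes\tau)^W$ carries M.~Saito's Hodge filtration $F_\bullet$ \cite{MS}, which we index to start at $F_0$. We recall in Section \ref{secB} that
\begin{equation}\label{F}
F_p=\sum_{|\nu|\le p}\nabla_1^{\nu_1}\cdots\nabla_\ell^{\nu_\ell}L_{-1}.
\end{equation}

\begin{main}\label{B}
Let $W$ be any finite complex reflection group and $\tau$ a nontrivial irreducible representation. For every $p\ge0$, the reflexive hull of the $R$-module $F_p$ is $L_{-1-p}$. Moreover, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The polynomial $\Delta_\tau$ has multiplicity $n=\dim\tau$ at the origin of $V/W$.
\item[\rm(b)] For some choice of basic invariants, $P_\ell$ is admissible and $\delta=n$.
\item[\rm(c)] For some $\theta\in\Der_R$, the map $\nabla_\theta:L_{k+1}\to L_k$ is bijective for every multiplicity $k$.
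\item[\rm(d)] For some $\theta\in\Der_R$ and some multiplicity $k\ge-1$, we have $\nabla_\theta L_{k+1}=L_k$.
\item[\rm(e)] $F_p=L_{-1-p}$ for all $p\ge0$.
\item[\rm(f)] $F_p=L_{-1-p}$ for infinitely many $p\ge0$.
\end{enumerate}
\end{main}

\begin{maincor}\label{C}
Let $W$ be irreducible.
\begin{enumerate}
\item[\rm(1)] There are basic invariants for which $P_\ell$ is admissible for every $\tau$.
\item[\rm(2)] If $W$ is well-generated with largest degree $h$, then {\rm(a)--(f)} hold if and only if $\deg\Delta_\tau=h\dim\tau$.
\item[\rm(3)] For $\tau=V$, conditions {\rm(a)--(f)} hold if and only if $W$ is well-generated.
\item[\rm(4)] If $W$ is not well-generated and $\tau=V$, the decomposition in Theorem \ref{A}{\rm(II)} holds for every $k$. With the choices of Section \ref{secC}, the rank $\delta-\ell$ is $(q-1)(\ell-1)$ for $G(r,q,\ell)$, is $3$ for $G_{15}$, and is $1$ for $G_7,G_{11},G_{12},G_{13},G_{19},G_{22},G_{31}$.
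\end{enumerate}
\end{maincor}

\subsection{What is new}

To my knowledge, the following are new.

\begin{itemize}
\item Theorem \ref{A}(I) in this generality. It extends the Hodge decompositions of \cite{T,AT,ATW,HMRS,ARSY} to all invariant integer multiplicities and to every irreducible representation for which such a decomposition can exist, with a closed formula for the degrees. Some of these are not reflection representations (Section \ref{secC}).
\item Theorem \ref{A}(II), which covers the remaining representations and the groups that are not well-generated.
\item Theorem \ref{B}, which shows that the hypothesis of (I) cannot be weakened, whatever derivation is used, and compares the filtration with M.~Saito's.
\end{itemize}

The proofs of Theorems \ref{A} and \ref{B} use neither the classification of reflection groups nor flat coordinates. Section \ref{secfree} adds a uniform proof that every invariant multiplicity on a reflection arrangement is free. Together these give an approach of the kind asked for in \cite{ARSY}. I claim no novelty for the preliminaries in Section \ref{prelim}.

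\section{Preliminaries}\label{prelim}

Let $m=(m_{H,j})_{0\le j<e_H}$ be a $W$-invariant family of integers. Put
\[
Q_m(\tau)=\{\varphi\in S^\circ\otimes\tau:\ord_H\varphi_{H,j}\ge m_{H,j}\text{ for all }H,j\}.
\]
For invariant $\mu:\A\to\Z$, the module $\sD(\A,\mu)$ is $Q_m(V)$ with $m_{H,0}=0$ and $m_{H,1}=\mu(H)$, as in \cite{ARSY}. Let $m_H$ be the endomorphism of $\tau$ acting by $m_{H,j}$ on $\tau_{H,j}$, and let $\mathcal O_H=S_{(\alpha_H)}$.

\begin{lemma}[Saito's criterion]\label{saito}
Let $\Phi$ be a square matrix with columns in $Q_m(\tau)$ and $\det\Phi\doteq\prod_H\alpha_H^{\tr m_H}$. Then $\alpha_H^{-m_H}\Phi\in GL_n(\mathcal O_H)$ for every $H$, and the columns form an $S$-basis of $Q_m(\tau)$. If they are invariant, they also form an $R$-basis of $Q_m(\tau)^W$.
\end{lemma}

\begin{proof}
The matrix $\alpha_H^{-m_H}\Phi$ has entries in $\mathcal O_H$ and unit determinant. So for $\varphi\in Q_m(\tau)$ the entries of $\Phi^{-1}\varphi$ lie in $S^\circ\cap\bigcap_H\mathcal O_H=S$. They are invariant if $\varphi$ and the columns are.
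\end{proof}

Let $N$ be the number of reflections in $W$. We use the following classical result of Chevalley and Gutkin; see \cite[\S\S1--2]{Op}.

\medskip
\noindent\textbf{(G)} \emph{For every representation $\sigma$, the $R$-module $(S\otimes\sigma)^W$ is free of rank $\dim\sigma$. A homogeneous basis has degrees in $[0,N]$ and determinant $\doteq\prod_H\alpha_H^{\sum_jj\dim\sigma_{H,j}}$.}
\medskip

The next proposition is due to Berest and Chalykh \cite{BC} in the case $e_H\mid m_{H,j}$. Griffeth \cite[\S3]{Gr} treats the more general families by means of Cherednik algebras. We include a direct proof, which follows Opdam's analysis of the Knizhnik--Zamolodchikov equation \cite[\S3]{Op}.

\begin{proposition}\label{KZ}
Suppose that $j\mapsto j-m_{H,j}$ is a permutation of $\Z/e_H$ for every $H$. Let $\tau$ be irreducible. Then there are an irreducible $\sigma$ and a homogeneous $\Psi\in S^\circ\otimes\Hom(\sigma,\tau)$ which defines a $W$-equivariant isomorphism $S\otimes\sigma\to Q_m(\tau)$. Moreover,
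\[
\dim\sigma_{H,\,j-m_{H,j}}=n_{H,j},\qquad
\det\Psi\doteq\prod_H\alpha_H^{\tr m_H},\qquad
\deg\Psi=\frac1n\sum_H\tr m_H .
\]
\end{proposition}

\begin{proof}
Let $a_H\in\C W_H$ act on the character $\det^i$ by $a_{H,i}=m_{H,j}$, where $i\equiv j-m_{H,j}$. Thus $i\mapsto i+a_{H,i}$ is the inverse permutation. For any irreducible $\sigma$, consider the equation
\[
d\Psi=\Psi\,\omega,\qquad\omega=\sum_Ha_H\,\frac{d\alpha_H}{\alpha_H},
\]
for a $GL(\sigma)$-valued function on $V^\circ=V\setminus\bigcup_HH$. We have $w^*\omega=w\omega w^{-1}$. The equation is integrable, since $d\omega=0$ and $\omega\wedge\omega=0$ \cite[Theorem 3.2]{Op}.

\emph{Local solutions.} Take a point lying on exactly one hyperplane $H$. Choose coordinates $(\alpha,y)$ centred there, with $\alpha=\alpha_H$ and $y$ fixed by $W_H$. Write $a=a_H$ and $a_i=a_{H,i}$. On the line $y=0$ we have $\omega=(a+\sum_{t\ge1}A_t\alpha^t)\,d\alpha/\alpha$. By equivariance,
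\[
A_t\in E_t:=\bigoplus_i\Hom(\sigma_{H,i},\sigma_{H,i+t}).
\]
Let $U=\sum_{s\ge0}U_s\alpha^s$ with $U_0=I$. Then $\alpha^aU$ solves the equation on this line if and only if
\[
(s+\operatorname{ad}a)U_s=\sum_{t=1}^sU_{s-t}A_t\qquad(s\ge1).
\]
The eigenvalues of $s+\operatorname{ad}a$ on $E_s$ are $s+a_{i+s}-a_i$. If one vanishes, then $(i+s)+a_{i+s}\equiv i+a_i$. This forces $i+s\equiv i$, hence $a_{i+s}=a_i$ and $s=0$. So the recursion has a unique solution with $U_s\in E_s$. The series converges, because it solves a linear system with a simple pole.

The $dy$-components of $\omega$ are holomorphic on a full polydisc. Integrating in the $y$-directions, with $\alpha$ as a parameter, extends $U$ to a holomorphic invertible matrix on a polydisc. By integrability, $\alpha^aU$ is a fundamental solution where $\alpha\neq0$.

\emph{The global solution.} The eigenvalues of $a$ are integers, so the monodromy around each hyperplane is trivial. Meridians generate $\pi_1(V^\circ)$, so there is a single-valued fundamental solution $\Psi$ on $V^\circ$. Near the point above, $\Psi=K\alpha^aU$ with $K$ constant and invertible.

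The central element $\sum_Ha_H$ acts on $\sigma$ by a scalar, so $\Psi$ is homogeneous of that degree. By Hartogs' theorem, $\Psi$ times a high power of $\prod_H\alpha_H$ is entire. Being homogeneous, this product is polynomial, so $\Psi$ has entries in $S^\circ$. Taking traces in the equation gives $\det\Psi\doteq\prod_H\alpha_H^{\tr a_H}$.

For $w\in W$, the function $\Psi(wx)w$ is another solution. So $\Psi(wx)w=\rho(w)\Psi(x)$ for a representation $\rho$, which we call $\sigma^\sharp$. For $w\in W_H$ we have $U(wx)=wU(x)w^{-1}$ on $y=0$, and therefore $\rho(w)=K\det(w)^awK^{-1}$. Thus $K$ maps $\sigma_{H,i}$ onto $\sigma^\sharp_{H,i+a_i}$, and $\Psi=\alpha^{m_H}KU$. By Lemma \ref{saito}, $\Psi$ is an equivariant isomorphism $S\otimes\sigma\to Q_m(\sigma^\sharp)$. The stated formulas hold for $\tau=\sigma^\sharp$.

Finally, $\sigma\cong Q_m(\sigma^\sharp)/S_+Q_m(\sigma^\sharp)$. Since $Q_m$ respects direct sums, $\sigma^\sharp$ is irreducible, and it determines $\sigma$. So $\sigma\mapsto\sigma^\sharp$ is an injective map from the finite set of irreducible representations to itself. Hence every $\tau$ occurs.
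\end{proof}

\begin{lemma}\label{bases}
\begin{enumerate}
\item[\rm(1)] Let $\tau$ be irreducible. Then $L_k(\tau)$ is isomorphic to $L_0(\sigma)$ with degrees raised by $c(k)$, for an irreducible $\sigma$ with the same numbers $n_{H,j}$ as $\tau$. In particular $L_k$ is $R$-free of rank $n$, with basis degrees in $[c(k),c(k)+N]$. The inclusion $L_{k+1}\subset L_k$ has determinant $\doteq\Delta_\tau$.
\item[\rm(2)] For any $\tau$, the dual of a homogeneous basis of $L_0(\tau^*)$ is a basis of $L_{-1}(\tau)$. In particular $L_{-1}(V)=\Der_R$.
\item[\rm(3)] If $\tau$ is nontrivial and irreducible, the basis degrees of $L_0$ are positive and those of $L_{-1}$ are negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $m_{H,j}=e_Hk_{H,j}$. By \eqref{cong} and Proposition \ref{KZ}, $L_k=Q_m(\tau)^W=\Psi L_0(\sigma)$. By (G), a basis has determinant $\doteq\prod_H\alpha_H^{\sum_j(j+e_Hk_{H,j})n_{H,j}}$. Now compare $k+1$ with $k$.

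(2) The space $(\tau^*)_{H,0}$ is dual to $\tau_{H,0}$, and $(\tau^*)_{H,e_H-j}$ is dual to $\tau_{H,j}$ for $j\neq0$. Apply (G) and Lemma \ref{saito} to the given basis and take the inverse transpose. The resulting invariant columns satisfy the hypothesis of Lemma \ref{saito} with $m_{H,0}=0$ and $m_{H,j}=j-e_H$ for $j\ne0$. So they form a basis of $L_{-1}(\tau)$.

The forms $dP_i$ have determinant $J\doteq\prod_H\alpha_H^{e_H-1}$, so they form a basis of $L_0(V^*)$ by Lemma \ref{saito}. The dual basis consists of the $\partial/\partial P_i$.

(3) Neither $\tau$ nor $\tau^*$ has a nonzero fixed vector, so $L_0(\tau)$ and $L_0(\tau^*)$ lie in positive degrees. Now use (2).
\end{proof}

For an orbit $\mathcal C\subset\A$ put $\Delta_{\mathcal C}=\prod_{H\in\mathcal C}\alpha_H^{e_H}\in R$. By \eqref{cong}, $\alpha_HS\cap R=\Delta_{\mathcal C}R$ for $H\in\mathcal C$, so this ideal is prime. Call $\theta\in\Der_R$ \emph{transversal} to $\mathcal C$ if $\Delta_{\mathcal C}\nmid\theta\Delta_{\mathcal C}$.

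\begin{lemma}\label{order}
Let $\theta\in\Der_R$, let $H\in\mathcal C$, and let $f$ be a nonzero rational function. Then $\ord_H\theta f\ge\ord_Hf-e_H$. Equality holds if $\ord_Hf\ne0$ and $\theta$ is transversal to $\mathcal C$. If $f\in\mathcal O_H$ is $W_H$-invariant, then $\theta f\in\mathcal O_H$. Consequently $\nabla_\theta L_{k+1}\subset L_k$.
\end{lemma}

\begin{proof}
Use linear coordinates $(\alpha,y)$ as above and write $e=e_H$. Since $\theta\in L_{-1}(V)$,
\[
\theta=g\,\alpha^{1-e}\partial_\alpha+\sum_ig_i\,\partial_{y_i},\qquad g,g_i\in\mathcal O_H .
\]
Applying this to $\Delta_{\mathcal C}$ shows that $\theta$ is transversal exactly when $g$ is a unit. The first two claims follow. If $f\in\mathcal O_H$ is $W_H$-invariant, then $\partial_\alpha f\in\alpha^{e-1}\mathcal O_H$, which gives the third. For the last claim, apply these statements to the coordinates of the $\varphi_{H,j}$.
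\end{proof}

We will also use Euler's identity: for homogeneous $\varphi$,
\begin{equation}\label{euler}
(\deg\varphi)\,\varphi=\sum_id_iP_i\nabla_i\varphi .
\end{equation}

\section{Proof of Theorem \ref{A}}

\paragraph{Step 1: formula \eqref{preimage}.}
Every factor $\Delta_{\mathcal C}$ of $\Delta_\tau$ is, up to a constant, monic of positive degree in $P$. So $D$ is transversal to every orbit on which some $\tau_{H,j}$ with $j\ne0$ is nonzero.

Let $\varphi\in L$. The conditions on the components $\varphi_{H,0}$ hold automatically. For $j\ne0$, the order of $\varphi_{H,j}$ is nonzero by \eqref{cong}. So $\nabla_D$ lowers it by exactly $e_H$, by Lemma \ref{order}. This proves \eqref{preimage}. It follows that $\ker\nabla_D\subset\bigcap_pL_p$, which is zero because $L_p$ lies in degrees at least $pc$.

\paragraph{Step 2: restriction to the $P$-axis.}
Each $L_k$ is a graded free $T$-module whose degrees are bounded below. By the graded Nakayama lemma, homogeneous elements form a $T$-basis of $L_k$ if and only if their classes form a $\C$-basis of
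\[
\tL_k=L_k/T_+L_k .
\]
Since $\Delta_\tau L_k\subset L_{k+1}$, the module $L'=L_k[\Delta_\tau^{-1}]$ does not depend on $k$. It is stable under all $\nabla_i$. Modulo $T_+$ we have $\Delta_\tau\doteq P^\delta$. Hence $\tL=L'/T_+L'$ is a graded free $\C[P^{\pm1}]$-module of rank $n$, and each $\tL_k$ is a graded $\C[P]$-lattice in it. By Lemma \ref{bases}(1),
\[
\dim_\C\tL_k/\tL_{k+1}=\delta .
\]
The operator $\nabla_D$ is $T$-linear, so it acts on $\tL$. By \eqref{euler},
\[
\nabla_D\varphi=\frac{\deg\varphi}{d}\,P^{-1}\varphi\qquad\text{for homogeneous }\varphi\in\tL .
\]
Since $\dim_\C P^{-1}\tL_{k+1}/\tL_{k+1}=n$, we obtain the key statement:
\begin{quote}
$(*)$ If $\tL_{k+1}$ vanishes in degree $0$, then $\nabla_D$ maps it bijectively onto $P^{-1}\tL_{k+1}$, and this is a subspace of $\tL_k$ of codimension $\delta-n$.
\end{quote}
By Lemma \ref{bases}(3), the hypothesis holds whenever $k\ge-1$. In particular $\delta\ge n$.

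\paragraph{Step 3: the case $\delta>n$.}
Here $c>d$. The module $\nabla_D^pL_{k+p}$ lies in degrees at least $c(k)+p(c-d)$, and this bound tends to infinity with $p$. By \eqref{preimage}, $L_k\cap\nabla_D^pL=\nabla_D^pL_{k+p}$. Hence $\bigcap_p\nabla_D^pL=0$.

Suppose a scalar matrix $\zeta\in W$ acts nontrivially on $\tau$, necessarily by a scalar. An invariant $\varphi$ of degree $0$ satisfies $\varphi(x)=\varphi(\zeta x)=\tau(\zeta)\varphi(x)$, so it is zero. Thus under either hypothesis of (II), statement $(*)$ applies to $k+p$ for all $p\ge0$.

Lift a homogeneous basis of $\tL_{k+p}/P^{-1}\tL_{k+p+1}$ to $L_{k+p}$, and let $C_{k+p}$ be its $T$-span. By Nakayama, $C_{k+p}$ is free of rank $\delta-n$ and $L_{k+p}=C_{k+p}\oplus\nabla_DL_{k+p+1}$. Since $\nabla_D$ is injective, iteration gives
\[
L_k=\bigoplus_{p<q}\nabla_D^pC_{k+p}\ \oplus\ \nabla_D^qL_{k+q}.
\]
In any fixed degree, the last summand vanishes for large $q$. This proves (II).

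\paragraph{Step 4: the case $\delta=n$.}
Statement $(*)$ for $k=-1$ gives $\tL_0=P\tL_{-1}$. So the basis degrees of $L_{-1}$ are the numbers $b_a-d$. Lemma \ref{bases}(3) now gives $0<b_a<d$. Therefore $\tL$ vanishes in all degrees divisible by $d$, and $(*)$ applies to \emph{every} multiplicity $k$. We conclude that $\tL_{k+1}=P\tL_k$ and that $\nabla_D:\tL_{k+1}\to\tL_k$ is bijective. By Nakayama, $\nabla_D:L_{k+1}\to L_k$ is bijective.

Let $\sigma$ be as in Lemma \ref{bases}(1). It has dimension $n$ and $\Delta_\sigma=\Delta_\tau$, so the preceding paragraph applies to $\sigma$. Hence
\begin{equation}\label{window}
\text{the basis degrees of $L_k$ lie in the open interval }(c(k),\,c(k)+d).
\end{equation}
A homogeneous basis of $L_k$ gives a $\C[P^{\pm1}]$-basis of $\tL$. So the multiset of its degrees modulo $d$ does not depend on $k$. Together with \eqref{window}, this proves (ii).

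Expand a homogeneous element of $L_k$ of degree less than $c(k)+d$ in a homogeneous $R$-basis. By \eqref{window}, the coefficients have degree less than $d$, so they lie in $T$. Hence $G_k$ is the $T$-span of any homogeneous $R$-basis, and $L_k=R\otimes_TG_k$.

The bijection $\nabla_D$ has degree $-d$, and $c(k+1)=c(k)+d$. So $\nabla_DG_{k+1}=G_k$. The image of $G_{k+p}$ in $\tL_{k+p}$ is a complement to $P\tL_{k+p}=\tL_{k+p+1}$. Hence $\tL_k$ is the direct sum of these images over $p\ge0$, and Nakayama gives $L_k=\bigoplus_{p\ge0}G_{k+p}$. This proves (i).

\paragraph{Step 5: the standard basis.}
Let $u=\nabla_D^{-1}:L\to L$. It is $T$-linear and commutes with every $\nabla_i$. Fix $i<\ell$. If $\varphi$ belongs to a homogeneous basis of $G_k$, then $u\nabla_i\varphi\in L_k$ has degree less than $c(k)+2d$. By (i) and \eqref{window}, it lies in $G_k\oplus uG_k$. For $f\in T$,
\[
u\nabla_i(f\varphi)=f\,u\nabla_i\varphi+u\Big(\frac{\partial f}{\partial P_i}\varphi\Big).
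\]
So on all of $G_k$ we can write $u\nabla_i=\beta_i+u\gamma_i$ with $\beta_i,\gamma_i:G_k\to G_k$. Here $\beta_i$ is $T$-linear, while $\gamma_i$ has degree $-d_i$ and satisfies the Leibniz rule for $\partial/\partial P_i$.

The operators $u\nabla_i$ commute. The component of $(u\nabla_j)(u\nabla_i)\varphi$ in $u^2G_k$ is $u^2\gamma_j\gamma_i\varphi$, so the $\gamma_i$ commute. Replace each element $\varphi$ of a homogeneous basis of $G_k$ by
\[
\sum_{\nu\in\Z_{\ge0}^{\ell-1}}\frac{(-1)^{|\nu|}}{\nu!}\,P_1^{\nu_1}\cdots P_{\ell-1}^{\nu_{\ell-1}}\,\gamma_1^{\nu_1}\cdots\gamma_{\ell-1}^{\nu_{\ell-1}}\varphi .
\]
The sum is finite for degree reasons. It is homogeneous, congruent to $\varphi$ modulo $T_+G_k$, and killed by every $\gamma_i$.

We obtain a basis $\varphi^{(0)}$ with $u\nabla_i\varphi^{(0)}=\varphi^{(0)}B_i$, where $B_i$ has entries in $T$. This also holds for $i=\ell$ with $B_\ell=I$. Applying $u^{p-1}$ gives the first formula in (iii). The second follows from \eqref{euler}; the matrix $\Lambda+pdI$ is invertible by (ii). \qed

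\section{Proof of Theorem \ref{B}}\label{secB}

\subsection{The Hodge filtration}

Put $X=V/W$. By M.~Saito's direct image theorem for projective morphisms \cite[Th\'eor\`eme 5.3.1]{MS}, the filtered direct image $\mathcal M=\pi_+\mathcal O_V$ underlies a pure Hodge module. Since $\pi$ is finite and $V$ is smooth, its perverse sheaf is the intersection complex of a local system on $V^\circ/W$. So $\mathcal M$ has no nonzero submodule supported on the discriminant. It therefore embeds in its localization, which is $S^\circ$ with the natural action of $\Der_R$.

In terms of right modules, the filtered direct image is computed by the complex $\pi_*\Omega_V^{\ell+\bullet}\otimes_{\mathcal O_X}\mathcal D_X$. By definition, and up to a shift of index, the filtration on its zeroth cohomology is the image of $\pi_*\omega_V\otimes F_p\mathcal D_X$. Here $F_p\mathcal D_X$ is the order filtration. Passing to left modules, we get
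\[
F_0\mathcal M=\pi_*\omega_V\otimes\omega_X^{-1}=J^{-1}S,\qquad F_p\mathcal M=F_p\mathcal D_X\cdot J^{-1}S .
\]
By \eqref{cong}, $(J^{-1}S\otimes\tau)^W=L_{-1}$. This gives \eqref{F}, which is all that we use from Hodge theory.

\subsection{The reflexive hull}

By Lemma \ref{order}, $L_{-1}\subset F_p\subset L_{-1-p}$. The last module is free, so it suffices to prove $(F_p)_\fp=(L_{-1-p})_\fp$ for every prime $\fp\subset R$ of height one. This is clear if $\Delta_\tau\notin\fp$.

Otherwise $\fp=(\Delta_{\mathcal C})$ for an orbit $\mathcal C$. Then $(L_k)_\fp$ consists of the invariant rational maps that satisfy the order conditions along $\mathcal C$. Choose $i$ with $\partial\Delta_{\mathcal C}/\partial P_i\ne0$. For degree reasons $\partial/\partial P_i$ is transversal to $\mathcal C$. By Lemma \ref{order}, $\nabla_i$ induces an injective $R_\fp$-linear map
\[
(L_{k+1}/L_{k+2})_\fp\longrightarrow(L_k/L_{k+1})_\fp .
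\]
Both sides have the same finite length by Lemma \ref{bases}(1), so the map is onto. The claim follows by induction on $p$.

\subsection{The tangent cone of the discriminant}

Let $\fm=(P_1,\dots,P_\ell)\subset R$. Write $\Delta_\tau$ as a polynomial in variables $z_i=P_i$, and let $g(z)$ be its part of ordinary degree $n$.

Suppose that no basis degree of $L_{k+1}$ is zero. Take homogeneous bases $\varphi$ of $L_{k+1}$ and $\varphi'$ of $L_k$. Write $\nabla_i\varphi=\varphi'\Gamma_i$ with matrices $\Gamma_i$ over $R$. By \eqref{euler},
\[
\varphi=\varphi'\Big(\sum_id_iP_i\Gamma_i\Big)\operatorname{diag}(\deg\varphi_a)^{-1}.
\]
Thus $L_{k+1}\subset\fm L_k$. By the Leibniz rule, $\nabla_i$ therefore induces a linear map
\[
\xi_i:L_{k+1}/\fm L_{k+1}\longrightarrow L_k/\fm L_k
\]
with matrix $\Gamma_i(0)$. Taking determinants and using Lemma \ref{bases}(1), we find
\begin{equation}\label{cone}
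\Delta_\tau\in\fm^n,\qquad g(z)\doteq\det\Big(\sum_id_iz_i\xi_i\Big).
\end{equation}
So, for any one such $k$, condition (a) holds if and only if some linear combination of the $\xi_i$ is bijective.

This applies to all $k\ge-1$. It also applies to very negative constant $k$. Indeed, fix an integer $q_0>N/c$, and for $q\ge q_0$ put $M_q=L_{-q}/\fm L_{-q}$. This space has dimension $n$, and its degrees lie in
\begin{equation}\label{range}
[-qc,\,-qc+N]\subset(-\infty,0).
\end{equation}
The maps $\xi_i:M_q\to M_{q+1}$ commute. So $M=\bigoplus_{q\ge q_0}M_q$ is a module over $\C[\xi_1,\dots,\xi_\ell]$, graded by $q$.

\subsection{The equivalences}

Theorem \ref{A} gives (b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(d) and (e)$\Rightarrow$(f) are trivial. If (c) holds, then $F_p\supset\nabla_\theta^pL_{-1}=L_{-1-p}$, which gives (e).

\medskip\noindent
(d)$\Rightarrow$(a). The map $L_{k+1}/\fm L_{k+1}\to L_k/\fm L_k$ induced by $\nabla_\theta$ is $\sum_i\theta(P_i)(0)\,\xi_i$. It is onto, hence bijective. Apply \eqref{cone}.

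\medskip\noindent
(f)$\Rightarrow$(a). Let $M'\subset M$ be the submodule generated by $M_{q_0}$. Suppose that $F_{q-1}=L_{-q}$ with $q>q_0$. In \eqref{F}, the terms with $|\nu|<q-1$ lie in $L_{-q+1}\subset\fm L_{-q}$. The terms with $|\nu|=q-1$ arise from elements of $L_{-q_0}$ by $q-q_0$ differentiations. So $M'_q=M_q$, and by (f) this happens for infinitely many $q$.

The module $M'$ is finitely generated and has bounded Hilbert function, so its Krull dimension is at most one. Hence there is a linear form $\Theta$ in the $\xi_i$ such that $M'/\Theta M'$ is finite-dimensional. For a large $q$ as above, $\Theta:M_{q-1}\to M_q$ is therefore onto. Apply \eqref{cone}.

\medskip\noindent
(a)$\Rightarrow$(b). Choose $z^0$ with $g(z^0)\ne0$, and put $\Theta=\sum_id_iz_i^0\xi_i$. By \eqref{cone}, $\Theta:M_q\to M_{q+1}$ is bijective for all $q\ge q_0$. The endomorphisms $Z_i=\Theta^{-1}\xi_i$ of $M_{q_0}$ satisfy $\Theta^2Z_iZ_j=\xi_i\xi_j$ and $\Theta^sZ_i^s=\xi_i^s$. In particular they commute.

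The map $\xi_i^s:M_{q_0}\to M_{q_0+s}$ lowers degrees by $sd_i$. By \eqref{range}, it is zero once $s|d_i-c|>N$. So $Z_i$ is nilpotent whenever $d_i\ne c$. Triangularizing the $Z_i$ simultaneously, we see that
\[
g(z)\doteq\det\Big(\sum_id_iz_iZ_i\Big)
\]
involves only the variables $z_i$ with $d_i=c$.

Since $g\ne0$, after a linear change among the basic invariants of degree $c$ and a renumbering, $\Delta_\tau$ contains the monomial $P_\ell^n$ with $d_\ell=c$. As $\Delta_\tau$ is homogeneous of degree $nc$, it is monic of degree $n$ in $P_\ell$ up to a constant. \qed

\section{Irreducible groups}\label{secC}

\begin{proof}[Proof of Corollary \ref{C}]
We use three published facts about an irreducible $W$ and its discriminant $\Delta=\Delta_V$.
\begin{itemize}
\item Let $h$ be the largest degree. The group $W$ is well-generated if and only if its coexponents, that is, the basis degrees of $L_0(V)$, are the numbers $h+1-d_i$ \cite{OS}. In that case $\Delta$ is monic of degree $\ell$ in the basic invariant of degree $h$ \cite[Theorem 2.4]{B2}.
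\item If a degree $d$ of $W$ is a regular number, then $\Delta$ is monic in a basic invariant of degree $d$, for a suitable system of basic invariants \cite[Lemma 1.6]{B1}.
\item A number is regular if and only if it divides as many degrees as codegrees \cite{LS}.
\end{itemize}

(1) and (4). Every $\Delta_\tau$ is a product of factors of $\Delta$, so it suffices to make $\Delta$ monic. The first fact does this for well-generated groups. The other groups are $G(r,q,\ell)$ with $1<q<r$ and $\ell\ge2$, and eight exceptional groups.

For $G(r,q,\ell)$, let $P_1,\dots,P_{\ell-1}$ be the first elementary symmetric functions of the $x_i^r$, and let $P=(x_1\cdots x_\ell)^{r/q}$. Where $P_1=\dots=P_{\ell-1}=0$ and $P\ne0$, the $x_i^r$ are the roots of $t^\ell\pm P^q$. They are distinct and nonzero, so $\Delta\ne0$ there. By homogeneity $\Delta$ is monic in $P$. Since $\deg\Delta=\ell r/q+r\ell(\ell-1)$, we get $\delta=1+q(\ell-1)$.

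For the exceptional groups, the second and third facts apply with the following $d$. The degree of $\Delta$ is the sum of the degrees and codegrees.
\[
\begin{array}{c|c|c|c|c}
W&\text{degrees}&\text{codegrees}&d&\delta\\\hline
G_7&12,12&0,12&12&3\\
G_{11}&24,24&0,24&24&3\\
G_{12}&6,8&0,10&8&3\\
G_{13}&8,12&0,16&12&3\\
G_{15}&12,24&0,24&12&5\\
G_{19}&60,60&0,60&60&3\\
G_{22}&12,20&0,28&20&3\\
G_{31}&8,12,20,24&0,12,16,28&24&5
\end{array}
\]
All these groups, including the $G(r,q,\ell)$ above, contain a nontrivial scalar matrix. So Theorem \ref{A}(II) applies to $\tau=V$ for every $k$.

(2) Take $P$ of degree $h$. Every monomial of $\Delta_\tau$ has ordinary degree at least $\deg\Delta_\tau/h=\delta$, and $P^\delta$ occurs. So the multiplicity at the origin is $\deg\Delta_\tau/h$.

(3) If $W$ is well-generated, (b) holds by the first fact. Conversely, assume (b). The basis degrees of $L_{-1}(V)=\Der_R$ are $1-d_i$. By Step 4, the coexponents are $d+1-d_i$, and they are positive. So $d$ is the largest degree, and $W$ is well-generated by the first fact.
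\end{proof}

\paragraph{Example 1.}
For well-generated $W$, the Hodge decomposition exists for $V$, for $V^*$, and for all Galois conjugates of $V$, since they have the same dimension and discriminant.

It is not confined to reflection representations. The group $G_6$ has $h=12$, four mirrors with $e_H=3$, and six with $e_H=2$. On the irreducible representation $\tau=\operatorname{Sym}^2V$, the reflections of order three have a fixed space of codimension two, and those of order two have a fixed space of codimension one. Thus $\deg\Delta_\tau=4\cdot3\cdot2+6\cdot2=36=h\dim\tau$, and Theorem \ref{A}(I) applies.

\paragraph{Example 2.}
For $G_{31}$ and $\tau=V$, the basis degrees of $L_0$ are $1,13,17,29$, and those of $L_{-1}$ are $-23,-19,-11,-7$. With $d=24$, the quotient $\tL_{-1}/P^{-1}\tL_0$ is one-dimensional, of degree $-19$. If $P_3$ is the basic invariant of degree $20$, then
\[
\Der_R=T\,\frac{\partial}{\partial P_3}\ \oplus\ \nabla_D\,\sD(\A,1)^W .
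\]
By Theorem \ref{B}, no other choice of derivation removes the extra summand.

\paragraph{Example 3.}
Let $W=S_3$ and let $\tau$ be the sign character. We may write $R=\C[P_1,P]$ and $J^2=P^2-P_1^3$. Then $n=1$, $\delta=2$ and $L_k=RJ^{2k+1}$, and we may take $C_k=TJ^{2k+1}$. For $k\ge-1$, Theorem \ref{A}(II) says that the elements
\[
(\partial/\partial P)^p\,(P^2-P_1^3)^{k+p+1/2}\qquad(p\ge0)
\]
form a $T$-basis of $L_k$. These are the expressions in the Rodrigues formula for the Gegenbauer polynomials.

\section{A by-product: all invariant multiplicities are free}\label{secfree}

Most cases of the following statement are known. For Coxeter groups it is in \cite{ATW}. For $G(r,q,\ell)$ and $\mu\ge0$ it follows from \cite[Theorem 4.1]{HMRS}. For $\mu=ek$ and $\mu=ek+1$ with $k\ge0$ it is in \cite{AEFY}. The proof below is uniform and includes the remaining multiplicities, notably on $G_{25}$, $G_{26}$ and $G_{32}$.

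\begin{proposition}
Let $W$ be irreducible. Then $\sD(\A,\mu)$ is a free $S$-module for every invariant $\mu:\A\to\Z$. If $W$ is well-generated with coexponents $b_a$, and $\mu=ek+1$, the exponents are
\[
b_a+h\Big\lceil\frac{c(k)-b_a}{h}\Big\rceil,\qquad c(k)=\frac1\ell\sum_He_Hk_H .
\]
\end{proposition}

\begin{proof}
Let $\mathcal B=\{H:\mu(H)\equiv1\bmod e_H\}$. Put $m_{H,0}=0$. Put $m_{H,1}=\mu(H)-1$ for $H\in\mathcal B$ and $m_{H,1}=\mu(H)$ otherwise. Then $1-m_{H,1}\not\equiv0\pmod{e_H}$, so we can choose the other $m_{H,j}$ to satisfy the hypothesis of Proposition \ref{KZ}. Take $\sigma$ and $\Psi$ from that proposition for $\tau=V$. For $H\in\mathcal B$ we have $\dim\sigma_{H,0}=\ell-1$ and $\dim\sigma_{H,1}=1$.

Let $W'$ be the subgroup generated by the $W_H$ with $H\in\mathcal B$. Its arrangement is exactly $\mathcal B$. Indeed, for an orbit $\mathcal C\not\subset\mathcal B$, the semi-invariant $\prod_{H\in\mathcal C}\alpha_H$ is fixed by $W'$, but not by any reflection with mirror in $\mathcal C$.

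By (G) for $W'$, there are $\psi_1,\dots,\psi_\ell\in(S\otimes\sigma)^{W'}$ with determinant $\doteq\prod_{H\in\mathcal B}\alpha_H$. The vector fields $\Psi\psi_a$ are $W'$-invariant and lie in $Q_m(V)$. By \eqref{cong} they lie in $\sD(\A,\mu)$. Their determinant is $\doteq\prod_H\alpha_H^{\mu(H)}$, so they form a basis by Lemma \ref{saito}.

If $\mu=ek+1$, then $W'=W$, and these fields also form an $R$-basis of $L_k(V)$. Their degrees are given by Theorem \ref{A}(I)(ii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AEFY} T.~Abe, N.~Enomoto, M.~Feigin, M.~Yoshinaga, \emph{Free reflection multiarrangements and quasi-invariants}, arXiv:2112.06738.
\bibitem{ARSY} T.~Abe, G.~R\"ohrle, C.~Stump, M.~Yoshinaga, \emph{A Hodge filtration of logarithmic vector fields for well-generated complex reflection groups}, arXiv:1809.05026.
\bibitem{AT} T.~Abe, H.~Terao, \emph{A primitive derivation and logarithmic differential forms of Coxeter arrangements}, Math. Z. 264 (2010); arXiv:0810.3107.
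\bibitem{ATW} T.~Abe, H.~Terao, A.~Wakamiko, \emph{Equivariant multiplicities of Coxeter arrangements and invariant bases}, Adv. Math. 230 (2012); arXiv:1011.0329.
\bibitem{BC} Yu.~Berest, O.~Chalykh, \emph{Quasi-invariants of complex reflection groups}, Compos. Math. 147 (2011); arXiv:0912.4518.
\bibitem{B1} D.~Bessis, \emph{Zariski theorems and diagrams for braid groups}, Invent. Math. 145 (2001).
\bibitem{B2} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).
\bibitem{Gr} S.~Griffeth, \emph{The diagonal coinvariant ring of a complex reflection group}, arXiv:2112.01419.
\bibitem{HMRS} T.~Hoge, T.~Mano, G.~R\"ohrle, C.~Stump, \emph{Freeness of multi-reflection arrangements via primitive vector fields}, Adv. Math. 350 (2019); arXiv:1703.08980.
\bibitem{KMS} M.~Kato, T.~Mano, J.~Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA 16 (2020), 110.
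\bibitem{KoMS} Y.~Konishi, S.~Minabe, Y.~Shiraishi, \emph{Almost duality for Saito structure and complex reflection groups}, J. Integrable Syst. 3 (2018).
\bibitem{LS} G.~I.~Lehrer, T.~A.~Springer, \emph{Reflection subquotients of unitary reflection groups}, Canad. J. Math. 51 (1999).
\bibitem{Op} E.~M.~Opdam, \emph{Complex reflection groups and fake degrees}, arXiv:math/9808026.
\bibitem{OS} P.~Orlik, L.~Solomon, \emph{Unitary reflection groups and cohomology}, Invent. Math. 59 (1980).
\bibitem{KS} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. RIMS 29 (1993), 535--579.
\bibitem{MS} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.
\bibitem{T} H.~Terao, \emph{The Hodge filtration and the contact-order filtration of derivations of Coxeter arrangements}, Manuscripta Math. 118 (2005); arXiv:math/0205058.
\bibitem{Y} M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A 78 (2002); arXiv:math/0206216.
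\end{thebibliography}

\end{document}
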